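\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof for the Gear-Grimshaw System]
{On the Local Well-Posedness of the Gear-Grimshaw System: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alvarez-Samaniego
and Carvajal that the Gear-Grimshaw system with opposite dispersion
coefficients is locally well-posed in $H^s(\R)\times H^s(\R)$ for $s>-3/4$.
The four mixed-bilinear estimates behind this theorem, and the KdV estimate of
Kenig, Ponce, and Vega, are all obtained from one integral in one variable and
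one pointwise bound which does not involve the dispersion coefficients. The
same argument covers any two coefficients of opposite signs.

\medskip
\noindent{\it MSC:} 35Q53; 35A01

\noindent{\it Keywords:} Gear-Grimshaw system; KdV equation; bilinear estimates
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this note is the initial value problem (IVP)
\begin{equation}\label{eq:gg}
  \left\{
  \begin{array}{l}
   u_t+a_{11}u_{xxx}+a_{12}v_{xxx}+b_1(uv)_x+b_2uu_x+b_3vv_x=0,\\
   v_t+a_{21}u_{xxx}+a_{22}v_{xxx}+b_4(uv)_x+b_5uu_x+b_6vv_x=0,\\
   u(0)=u_0,\;\; v(0)=v_0,
  \end{array}
  \right.
\end{equation}
with real coefficients and real-valued unknowns $u(x,t)$, $v(x,t)$, $x\in\R$.
Systems of this form go back to the work of Gear and Grimshaw \cite{gg} on
interacting internal waves, and their Cauchy problem was studied by Bona
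\textit{et al.} \cite{bpst} in $H^s\times H^s$ for $s\ge1$. For the single
Korteweg-de Vries (KdV) equation, Kenig, Ponce, and Vega \cite{kpv} reached
$s>-3/4$ by means of a bilinear estimate in the spaces of Bourgain \cite{bou}.
Tao \cite{tao} later derived that estimate by decomposing the frequencies and
the modulations dyadically, estimating each block, and summing.

Alvarez-Samaniego and Carvajal \cite[Theorem 3.2]{ac} proved local
well-posedness (LWP) of (\ref{eq:gg}) in $H^s(\R)\times H^s(\R)$ for $s>-3/4$
when
\begin{equation}\label{eq:opposite}
  a_{12}=a_{21}=0,\qquad a_{11}=-a_{22}\neq0 .
\end{equation}
Here $u$ and $v$ belong to two different Bourgain spaces. The proof in
\cite{ac} quotes the estimate of \cite{kpv} and adds four mixed-bilinear
estimates, which rest on ten lemmas. Afterwards, Oh \cite{oh} showed that for
the Majda-Biello system the threshold depends on the ratio of the dispersion
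coefficients. Yang and Zhang \cite{yz} treated every nonzero ratio, by studying
each type of interaction and its resonance function; in particular, they
obtained $s>-3/4$ whenever $a_{11}a_{22}<0$. Recently, Deiga \cite{dei}
estimated the coupling terms of the Hirota-Satsuma system with the
frequency-restricted estimates of Correia, Oliveira, and Silva \cite{cos},
again taking the KdV estimate as known.

Our purpose is to give a simpler proof of \cite[Theorem 3.2]{ac}; see Theorem
\ref{Theorem:lwp} below. The idea is to attach to each of the three interacting
frequencies the weight
\[
  w_k=|\xi_k|\,|\xi_i-\xi_j|+|\xi_k|^{1/2},\qquad \{i,j,k\}=\{1,2,3\}.
\]
This weight is small enough to be integrated across the level sets of the
resonance function, whatever the signs of the dispersions
(Lemma \ref{Lemma:integral}). It is also large enough to dominate the
multiplier pointwise, with the help of the largest modulation
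(Lemma \ref{Lemma:pointwise}). All the bilinear estimates, including that of
\cite{kpv}, then follow together from the Cauchy-Schwarz inequality. We use no
dyadic decomposition, Strichartz estimate, interpolation, or previously known
bilinear estimate.

Several ingredients are borrowed. The Cauchy-Schwarz argument governed by the
largest modulation is that of \cite{bou,kpv}, and we write it in the symmetric
form of \cite{tao}. The first term of $w_k$ is the weight in Gr\"unrock's
bilinear Airy estimate \cite{gr}, where pointwise domination by this weight is
used for the quartic KdV equation. The second term is the gain in the $L^2$
estimate of \cite[Lemma 2.4]{kpv}. Lemma \ref{Lemma:integral} is a sublevel
estimate in the spirit of \cite{tao,cos}. What we add is that the sum of the two
terms suffices down to $s>-3/4$, for each $k$ and each choice of signs. The
well-posedness statements themselves are known \cite{ac,yz}. The results of
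\cite{ac} on the Hirota-Satsuma system are independent of this theorem and are
not considered here.

As in \cite{ac}, LWP in $H^s\times H^s$ means that for every $M>0$ there is
$T=T(M)>0$ such that:\\
{\bf i.)} each datum of norm at most $M$ gives rise to a unique solution in
$C([-T,T];H^s\times H^s)\cap Y$, where $Y$ is an auxiliary space;\\
{\bf ii.)} the solution, as an element of this space, is a uniformly continuous
function of the datum.

In Section 2 we introduce the function spaces, prove the bilinear estimate, and
deduce LWP. The Appendix contains a proof of the standard linear estimates, so
that no result has to be quoted.

\smallskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\jb{\xi}\equiv1+|\xi|$. Note that $\jb{\xi+\eta}\le\jb{\xi}\jb{\eta}$.
\item $\hat f$: the unitary Fourier transform of $f$, in all of its variables.
\item $\|f\|_s\equiv\|\jb{\xi}^s\hat f\|_{L^2}$: the norm in $H^s(\R)$.
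\item $U_a(t)\equiv e^{at\partial_x^3}$: the group with symbol $e^{-iat\xi^3}$.
\item $(i,j,k)$: an arbitrary permutation of $(1,2,3)$.
\item $c$: a positive constant which may depend on $s$, $b$, $b'$ and the
      coefficients, and may change from line to line.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Gear-Grimshaw System}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The $X^a_{s,b}$-Spaces}
For $a\neq0$ and $s,b\in\R$, let $X^a_{s,b}$ be the space of tempered
distributions on $\R^2$ with finite norm
\begin{equation}\label{eq:norm}
  \|F\|_{X^a_{s,b}}\equiv
  \big\|\jb{\xi}^s\jb{\tau+a\xi^3}^b\,\hat F(\xi,\tau)\big\|_{L^2(\R^2)}
  =\|U_a(-t)F(t)\|_{H^b_t(\R;H^s_x)} .
\end{equation}
This is the convention of \cite{ac}. The norm is invariant under time
translations. If $b>1/2$, then $X^a_{s,b}$ embeds in the space of bounded
continuous functions from $\R$ to $H^s(\R)$.

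\subsection{The Bilinear Estimate}
Throughout this subsection, $a_1,a_2,a_3$ are nonzero real numbers such that
\begin{equation}\label{eq:admissible}
  \text{any two of $a_1,a_2,a_3$ are equal or have opposite signs.}
\end{equation}
For real $\xi_1,\xi_2,\xi_3$ with $\xi_1+\xi_2+\xi_3=0$, we put
\[
  \Omega\equiv a_1\xi_1^3+a_2\xi_2^3+a_3\xi_3^3,\qquad
  P\equiv|\xi_1\xi_2\xi_3|,\qquad
  w_k\equiv|\xi_k|\,|\xi_i-\xi_j|+|\xi_k|^{1/2}.
\]
Hypothesis (\ref{eq:admissible}) enters only through the first lemma, which says
that a mixed interaction is no worse than the KdV interaction.

\begin{Lemma}\label{Lemma:signs}
Let $\alpha=\min_l|a_l|$. Then
\begin{align}
  |\Omega|&\ge\alpha P,\label{eq:resonance}\\
  |a_i\xi_i^2-a_j\xi_j^2|&\ge\alpha\,|\xi_k|\,|\xi_i-\xi_j|.\label{eq:derivative}
\end{align}
\end{Lemma}

\begin{proof}
Two of the coefficients have the same sign, so they are equal; say $a_1=a_2$.
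Since $\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3$, we have
$\Omega=a_1\xi_3(3\xi_1\xi_2-\rho\,\xi_3^2)$ with $\rho=1-a_3/a_1$. Either
$\rho=0$, or $\rho>1$ and
\[
  \rho\,\xi_3^2-3\xi_1\xi_2\ge\xi_1^2-\xi_1\xi_2+\xi_2^2\ge|\xi_1\xi_2|.
\]
This gives (\ref{eq:resonance}). The right-hand side of (\ref{eq:derivative}) is
$\alpha|\xi_i^2-\xi_j^2|$, and the left-hand side is either
$|a_i|\,|\xi_i^2-\xi_j^2|$ or $|a_i|\xi_i^2+|a_j|\xi_j^2$.
\end{proof}

The next lemma contains the only integral that we have to estimate.

\begin{Lemma}\label{Lemma:integral}
Let $b>1/2$. Fix $\xi_k,\mu\in\R$, and regard $w_k$ and $\Omega$ as functions of
$\xi_i$, with $\xi_j=-\xi_k-\xi_i$. Then
\begin{equation}\label{eq:integral}
  \int_{\R}\frac{w_k\,d\xi_i}{\jb{\Omega-\mu}^{2b}}\le c,
\end{equation}
where $c$ is independent of $\xi_k$ and $\mu$.
\end{Lemma}

\begin{proof}
We may assume $\xi_k\neq0$. The condition $|\xi_i-\xi_j|\le|\xi_k|^{-1/2}$ defines
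an interval of length $|\xi_k|^{-1/2}$ on which $w_k\le2|\xi_k|^{1/2}$. This
interval contributes at most $2$. Outside it, (\ref{eq:derivative}) gives
\[
  w_k\le2|\xi_k|\,|\xi_i-\xi_j|\le c\,|\Omega'|,\qquad\text{since }\;
  \Omega'=\frac{d\Omega}{d\xi_i}=3(a_i\xi_i^2-a_j\xi_j^2).
\]
As $\Omega$ is a polynomial in $\xi_i$ of degree at most three, $\R$ splits into
at most three intervals on which it is monotone. Hence
$\int|\Omega'|\jb{\Omega-\mu}^{-2b}d\xi_i\le3\int\jb{y}^{-2b}dy<\infty$.
\end{proof}

We now compare the weights with the multiplier. The coefficients $a_l$ play no
role here.

\begin{Lemma}\label{Lemma:pointwise}
Let $\frac12\le\sigma\le\frac34$, $\theta=\frac12+\frac{2\sigma}3$, and
$m\equiv|\xi_3|\jb{\xi_3}^{-\sigma}\jb{\xi_1}^{\sigma}\jb{\xi_2}^{\sigma}$. Then
\begin{align}
  m^2&\le c\,w_3
   &&\text{if }\min\{|\xi_1|,|\xi_2|\}\le1,\label{eq:low}\\
  m^2&\le c\,\jb{P}^{\theta}\,w_k\quad\text{for each }k
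   &&\text{if }\min\{|\xi_1|,|\xi_2|\}\ge1.\label{eq:high}
\end{align}
\end{Lemma}

\begin{proof}
For (\ref{eq:low}), suppose by symmetry that $|\xi_1|\le1$. Then
$\jb{\xi_2}\le2\jb{\xi_3}$, so $m^2\le c\,\xi_3^2$. If $|\xi_3|\le4$, then
$\xi_3^2\le8|\xi_3|^{1/2}$. Otherwise $|\xi_1-\xi_2|\ge|\xi_3|-2\ge|\xi_3|/2$. In
both cases $\xi_3^2\le8w_3$.

For (\ref{eq:high}), let $n$ and $N$ be the smallest and the largest of the
numbers $|\xi_l|$. Since $|\xi_1|,|\xi_2|\ge1$,
\begin{equation}\label{eq:m}
  m^2\le c\,q\,P^{2\sigma},\qquad
  q\equiv|\xi_3|^{2-2\sigma}\jb{\xi_3}^{-2\sigma}.
\end{equation}
{\bf i.)} Suppose $n\ge N/4$. All the $|\xi_l|$ are comparable to $N\ge1$, so
\[
  m^2\le c\,N^{2+2\sigma}=c\,N^{3\theta+1/2}\le c\,P^{\theta}|\xi_k|^{1/2}
  \le c\,P^\theta w_k .
\]
{\bf ii.)} Suppose $n<N/4$. Up to their order and a common sign, the frequencies
are $n$, $N-n$ and $-N$. Any two of them differ by at least $N/2$, so
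$w_k\ge nN/2$ for each $k$. Moreover $P\le nN^2$, and
$q\le\min\{1,|\xi_3|\}^{1/2}\le n^{1/2}$ because $\frac12\le\sigma\le\frac34$.
Finally, $\sigma\le\frac34$ is equivalent to $2\sigma-\frac12\le\theta$.
Therefore (\ref{eq:m}) yields
\[
  m^2\le c\,n^{1/2}P^{1/2}\jb{P}^{\theta}\le c\,nN\jb{P}^{\theta}
  \le c\,\jb{P}^{\theta}w_k .\qedhere
\]
\end{proof}

\begin{Proposition}\label{Prop:bilinear}
Assume (\ref{eq:admissible}). Let $s>-\frac34$, and set
$b'=\min\{\frac s3-\frac14,-\frac5{12}\}\in(-\frac12,0)$. Then, for every
$b>\frac12$,
\begin{equation}\label{eq:bilinear}
  \|(uv)_x\|_{X^{a_3}_{s,b'}}\le c\,\|u\|_{X^{a_1}_{s,b}}\|v\|_{X^{a_2}_{s,b}} .
\end{equation}
\end{Proposition}

\begin{proof}
Take $\sigma=\max\{-s,\frac12\}$ in Lemma \ref{Lemma:pointwise}, so that
$\theta=-2b'<1<2b$. Let $\Gamma$ be the set
$\xi_1+\xi_2+\xi_3=\tau_1+\tau_2+\tau_3=0$, with the measure
$d\xi_i\,d\tau_i\,d\xi_j\,d\tau_j$, which does not depend on the pair $i,j$. On
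$\Gamma$ the modulations $\lambda_l\equiv\tau_l+a_l\xi_l^3$ satisfy
\begin{equation}\label{eq:sum}
  \lambda_1+\lambda_2+\lambda_3=\Omega .
\end{equation}
The weight in (\ref{eq:norm}) is even in $(\xi,\tau)$. Hence, by duality, it
suffices to prove that
\begin{equation}\label{eq:dual}
  \int_\Gamma Kf_1f_2f_3\le c\prod_{l=1}^3\|f_l\|_{L^2},\qquad
  K\equiv\frac{|\xi_3|\jb{\xi_3}^s\jb{\xi_1}^{-s}\jb{\xi_2}^{-s}}
  {\jb{\lambda_1}^b\jb{\lambda_2}^b\jb{\lambda_3}^{\theta/2}},
\end{equation}
for nonnegative $f_l=f_l(\xi_l,\tau_l)$. The numerator of $K$ is at most $m$,
since $s+\sigma\ge0$ and $\jb{\xi_3}\le\jb{\xi_1}\jb{\xi_2}$.

We claim that, everywhere on $\Gamma$,
\begin{equation}\label{eq:claim}
  K\le c\,(K_1+K_2+K_3),\qquad
  K_k\equiv\frac{w_k^{1/2}}{\jb{\lambda_i}^b\jb{\lambda_j}^b}.
\end{equation}
If $\min\{|\xi_1|,|\xi_2|\}\le1$, then $K\le cK_3$ by (\ref{eq:low}). Otherwise,
choose $k$ with $|\lambda_k|$ maximal. By (\ref{eq:resonance}) and (\ref{eq:sum}),
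$\jb{P}\le c\jb{\lambda_k}$. Thus (\ref{eq:high}) and $2b>\theta$ give
\[
  K^2\le c\,\frac{w_k\,\jb{\lambda_k}^{\theta}\jb{\lambda_3}^{2b-\theta}}
  {\jb{\lambda_1}^{2b}\jb{\lambda_2}^{2b}\jb{\lambda_3}^{2b}}\le c\,K_k^2,
\]
which proves (\ref{eq:claim}).

Now fix $k$ and $(\xi_k,\tau_k)$. We replace the variable $\tau_i$ by $\lambda_i$,
use (\ref{eq:sum}), and apply Lemma \ref{Lemma:integral} to the inner integral:
\[
  \iint K_k^2\,d\xi_i\,d\tau_i
  =\int\Big(\int\frac{w_k\,d\xi_i}{\jb{\Omega-\lambda_k-\lambda_i}^{2b}}\Big)
   \frac{d\lambda_i}{\jb{\lambda_i}^{2b}}\le c .
\]
By the Cauchy-Schwarz inequality,
\[
  \int_\Gamma K_kf_1f_2f_3\le
  \Big(\int_\Gamma K_k^2f_k^2\Big)^{1/2}\Big(\int_\Gamma f_i^2f_j^2\Big)^{1/2}
  \le c\prod_{l=1}^3\|f_l\|_{L^2}.
\]
Summing over $k$, we obtain (\ref{eq:dual}).
\end{proof}

\begin{Remark}\label{Remark:product}
{\bf i.)} The choice $a_1=a_2=a_3$ gives the estimate of \cite{kpv}. The triples
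$(-1,-1,1)$, $(1,1,-1)$, $(1,-1,1)$ and $(1,-1,-1)$ give the four estimates of
\cite[Proposition 3.2]{ac}.\\
{\bf ii.)} For $s<0$ the product is understood in the usual way. Let $u^R$, $v^R$
be the truncations of $u$, $v$ to $|\xi|\le R$. They are continuous in $t$ with
values in every Sobolev space, so the proof above applies to their ordinary
product. By (\ref{eq:bilinear}), $(u^Rv^R)_x$ converges in $X^{a_3}_{s,b'}$ as
$R\to\infty$, and $(uv)_x$ denotes the limit. As a distribution, this limit does
not depend on $a_3$. On a time interval, it depends only on the restrictions of
$u$ and $v$ to that interval.
\end{Remark}

\subsection{Local Well-Posedness}
Fix a real function $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let
$\psi_T(t)=\psi(t/T)$. The following linear estimates are standard; see Ginibre,
Tsutsumi, and Velo \cite[Lemma 2.1]{gtv}. A proof is given in the Appendix.

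\begin{Proposition}\label{Prop:linear}
Let $a\neq0$, $s\in\R$, $-\frac12<b'\le0\le b\le b'+1$ and $0<T\le1$. Then
\begin{align}
  \|\psi(t)U_a(t)u_0\|_{X^a_{s,b}}&\le c\,\|u_0\|_s,\label{eq:free}\\
  \Big\|\psi_T(t)\int_0^tU_a(t-t')F(t')\,dt'\Big\|_{X^a_{s,b}}
  &\le c\,T^{1+b'-b}\|F\|_{X^a_{s,b'}},\label{eq:duhamel}
\end{align}
where the integral is extended by density from $F\in L^2(\R;H^s)$.
\end{Proposition}

\begin{Theorem}\label{Theorem:lwp}
Suppose that $a_{12}=a_{21}=0$, and that either $a_{11}a_{22}<0$ or
$a_{11}=a_{22}\neq0$; this includes the case (\ref{eq:opposite}). Then, for all
$b_1,\dots,b_6\in\R$ and every $s>-3/4$, the IVP (\ref{eq:gg}) is locally
well-posed in $H^s(\R)\times H^s(\R)$. The data-solution map is Lipschitz on
bounded sets.
\end{Theorem}

\begin{proof}
Take $b'$ from Proposition \ref{Prop:bilinear}, fix $b\in(\frac12,b'+1)$, and let
$\epsilon=1+b'-b>0$. For a compact interval $I$, let $Y_I$ be the Banach space of
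restrictions to $I$ of real-valued elements of
$X^{-a_{11}}_{s,b}\times X^{-a_{22}}_{s,b}$, with the quotient norm. It embeds in
$C(I;H^s\times H^s)$.

Write $\vec u=(u,v)$ and $S(t)=\mathrm{diag}(U_{-a_{11}}(t),U_{-a_{22}}(t))$. Since
$uu_x=\frac12(u^2)_x$ and $vv_x=\frac12(v^2)_x$, the IVP for $\vec u\in Y_I$,
$0\in I$, is equivalent to
\[
  \vec u(t)=\Phi(\vec u)(t)\equiv
  S(t)\vec u_0+\int_0^tS(t-t')B(\vec u,\vec u)(t')\,dt'.
\]
Here $B$ is a symmetric bilinear map, and each component of $B(\vec y,\vec z)$ is
a real linear combination of the terms $(y_lz_{l'})_x$, $l,l'\in\{1,2\}$. Every
triple with entries in $\{-a_{11},-a_{22}\}$ satisfies (\ref{eq:admissible}). We
apply (\ref{eq:bilinear}) and (\ref{eq:duhamel}) to extensions of $\vec y$ and
$\vec z$, and take the infimum over the extensions; see Remark
\ref{Remark:product}-{\bf ii.)}. Together with (\ref{eq:free}), this gives a
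constant $C$ such that
\begin{equation}\label{eq:key}
\begin{split}
  \|S(t-t_0)\vec u_0\|_{Y_I}&\le C\|\vec u_0\|_{H^s\times H^s},\\
  \Big\|\int_{t_0}^tS(t-t')B(\vec y,\vec z)(t')\,dt'\Big\|_{Y_I}
  &\le C\delta^{\epsilon}\|\vec y\|_{Y_I}\|\vec z\|_{Y_I},
\end{split}
\end{equation}
whenever $t_0\in I\subset[t_0-\delta,t_0+\delta]$ and $0<\delta\le1$.

\noindent{\bf i.)} \textit{Existence and dependence on the data.} Let
$\|\vec u_0\|_{H^s\times H^s}\le M$. Put $L=2CM$, choose $T\in(0,1]$ with
$4CLT^\epsilon\le1$, and let $I=[-T,T]$. Note that
$B(\vec y,\vec y)-B(\vec z,\vec z)=B(\vec y+\vec z,\vec y-\vec z)$. By
(\ref{eq:key}), $\Phi$ maps the closed ball of radius $L$ in $Y_I$ into itself and
has Lipschitz constant at most $\frac12$ there. So it has a fixed point $\vec u$.
If $\vec z$ is the fixed point for another datum $\vec z_0$ of norm at most $M$,
the same estimates give
\[
  \|\vec u-\vec z\|_{Y_I}\le2C\|\vec u_0-\vec z_0\|_{H^s\times H^s}.
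\]
{\bf ii.)} \textit{Uniqueness.} Let $\vec u,\vec z\in Y_I$ be two solutions, of any
size, which agree at a time $t_0\in I$. With $J=I\cap[t_0-\delta,t_0+\delta]$,
(\ref{eq:key}) gives
\[
  \|\vec u-\vec z\|_{Y_J}\le
  C\delta^\epsilon\|\vec u+\vec z\|_{Y_I}\|\vec u-\vec z\|_{Y_J}.
\]
Hence $\vec u=\vec z$ on $J$ for some $\delta>0$ independent of $t_0$. Starting
from $t_0=0$, we cover $I$ in finitely many steps.
\end{proof}

The non-diagonal case \cite[Corollary 3.1]{ac} is contained in the following
consequence.

\begin{Corollary}
Suppose that the matrix $A=(a_{ij})$ has real eigenvalues of opposite signs. Then
the IVP (\ref{eq:gg}) is locally well-posed in $H^s(\R)\times H^s(\R)$ for
$s>-3/4$.
\end{Corollary}

\begin{proof}
Choose a real invertible matrix $Q$ such that $Q^{-1}AQ$ is diagonal. Then
$\vec z=Q^{-1}\vec u$ solves a system with this diagonal dispersion matrix. Its
nonlinearity $Q^{-1}B(Q\vec z,Q\vec z)$ is again made of the terms $(z_1z_2)_x$,
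$(z_1^2)_x$ and $(z_2^2)_x$, so Theorem \ref{Theorem:lwp} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition \ref{Prop:linear}]
By (\ref{eq:norm}), the left-hand side of (\ref{eq:free}) equals
$\|\psi\|_b\|u_0\|_s$. Also by (\ref{eq:norm}), estimate (\ref{eq:duhamel})
follows by applying, for each $\xi$, the scalar inequality
\begin{equation}\label{eq:scalar}
  \|J_Tg\|_b\le c\,T^{1+b'-b}\|g\|_{b'},\qquad
  J_Tg(t)\equiv\psi_T(t)\int_0^tg,\quad g\in L^2(\R).
\end{equation}
{\bf i.)} Let $T=1$ and $G(t)=\int_0^tg$. For $|t|\le2$, the characteristic
function of the interval between $0$ and $t$ has Fourier transform bounded by
$c\jb{\tau}^{-1}$. Since $b'>-\frac12$, it follows that $|G(t)|\le c\|g\|_{b'}$.
Multiplication by $\psi$ is bounded on $H^{b'}$, and $(\psi G)'=\psi'G+\psi g$.
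Hence
\[
  \|\psi G\|_b\le\|\psi G\|_{b'+1}
  \le\|\psi G\|_0+\|\psi'G\|_0+\|\psi g\|_{b'}\le c\,\|g\|_{b'} .
\]
{\bf ii.)} For $T<1$, write $h^T(t)=h(Tt)$. From $T\jb{\tau}\le\jb{T\tau}$ and
$b'\le0\le b$ we get
\[
  \|h\|_b\le T^{1/2-b}\|h^T\|_b,\qquad \|g^T\|_{b'}\le T^{b'-1/2}\|g\|_{b'} .
\]
Since $(J_Tg)^T=T\,J_1(g^T)$, inequality (\ref{eq:scalar}) follows from
{\bf i.)}.
\end{proof}

\end{document}
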